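# Can a wave packet accelerate without spreading when the dispersion has order three or more?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Not in free space. For every polynomial dispersion relation of degree at least three, a smooth solution whose intensity is rigidly translated moves at constant velocity. This proves a conjecture of Adriano and Susanto, with no assumption at infinity. Among polynomial potentials, only a uniform force permits acceleration, and only for two-mode patterns. General smooth potentials, however, can accelerate finite-energy packets.

## 1. Introduction

A wave packet is nonspreading when its intensity at each time is a translate of one fixed profile. Berry and Balazs [1] found that the free Schrödinger equation has such a solution, the Airy packet, which moves along a parabola. Its uniqueness and its extension to external potentials were studied in [1–3]. Optical versions were observed in [4] and are reviewed in [5].

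Optical media can now be designed so that the leading dispersion is of fourth or higher order [6,7]. The resulting equations lose the Galilean invariance behind the Airy solution [8]. Does self-acceleration survive this loss?

Adriano and Susanto [9] raised this question and showed that hyper-Airy data develop a decaying caustic. They conjectured that the fourth-order equation has no accelerating nonspreading packet, and drew the same conclusion for higher even orders and for all local potentials. Their two supporting arguments are heuristic. One sets to zero the coefficients of an operator that is only known to annihilate a single function. The other rules out one particular factorization of the propagator.

In this work, we settle the question for every polynomial dispersion relation of degree at least three.

- The free conjecture is true, and we list all nonspreading solutions (Theorem 1).
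- From order four on, allowing the width and amplitude to vary does not produce acceleration (Theorem 2).
- For potentials polynomial in $x$, the accelerating packets form one explicit family, which requires a uniform force (Theorem 3).
- For general potentials, the conclusion of [9] fails, even for finite-energy packets (Theorem 4).

The first three results are local in space and time. The main step is to show that a shape-preserving intensity forces the evolving part of the phase to be a polynomial in $x$. Constraining a phase through complex zeros and Hadamard factorization is a classical idea in phase retrieval [10]. Here the solution is not assumed analytic, and we use a theorem of Ritt [11,12] to make that idea applicable.

## 2. Analysis of the Free Equation

### 2.1. Rigidity of the Phase

We consider

$$
iu_t=P(D)u+V(x,t)u,\qquad D=-i\partial_x, \tag{1}
$$

where $V$ is real and $P(k)=\sum_{j=0}^m a_jk^j$ is a real polynomial of degree $m\ge3$. The quartic equation has $P=k^4$. Solutions are $C^\infty$ and not identically zero.

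Let $I$ and $Y$ be open intervals. We call $u$ *shape-preserving* if

$$
|u(x,t)|=A(t)F(y),\qquad y=\frac{x-d(t)}{L(t)}\in Y,\quad t\in I, \tag{2}
$$

with $A,L>0$ and $d$ smooth. The equation is required only on this region. We call $u$ *nonspreading* if $A=L=1$ and $F$ is nonconstant. A constant profile would not determine $d$.

The time derivative at fixed $y$ is

$$
X=\partial_t+(b+\ell x)\partial_x,\qquad \ell=\dot L/L,\quad b=\dot d-\ell d .
$$

The following result includes a potential for later use.

**Proposition 1.** *Let $V=\sum_{j=0}^nV_j(t)x^j$ with smooth real $V_j$, and put*

$$
\sigma=1+\max\Big\{\frac1{m-1},\frac nm\Big\},\qquad N=\lfloor\sigma\rfloor .
$$

*Every shape-preserving solution satisfies $iXu=Eu$, where $E(x,t)$ is a polynomial in $x$ of degree at most $N$ and $\operatorname{Im}E=\dot A/A$. Consequently*

$$
\big[P(D)-(b+\ell x)D+V-E\big]u=0 \tag{3}
$$

*and*

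$$
u=A(t)f(y)e^{i\theta(y,t)}, \tag{4}
$$

*where $f$ is entire and $\theta$ is a real polynomial in $y$ of degree at most $N$. If $V=0$, then $N=1$.*

*Proof.* With $v=\bar u$ and $\eta=2\dot A/A$, we have

$$
iu_t=P(D)u+Vu,\qquad -iv_t=P(-D)v+Vv,\qquad X(uv)=\eta\,uv. \tag{5}
$$

Regard (5) as a system for the independent unknowns $u,v,b,\ell,\eta,V_0,\dots,V_n$, together with the equations stating that all but $u$ and $v$ are independent of $x$. We first study its complex holomorphic solutions near a point $(x_0,t_0)$.

*Step 1: $u$ and $v$ are entire in $x$, of order at most $\sigma$.* Choose $\delta>0$ so that the $V_j$ and the data $\partial_x^ju(x_0,t)$, $j<m$, are holomorphic and bounded for $|t-t_0|<2\delta$. For $R\ge1$, set $\lambda=\lambda_0R^{\sigma-1}$, where $\lambda_0\ge1$ is a constant. Then $\lambda^m\ge R^n$ and $R\lambda^{1-m}\le\lambda_0^{1-m}$.

On $|x-x_0|\le R$, the vector $w=(\lambda^{-j}\partial_x^ju)_{j<m}$ obeys a system

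$$
w_x=T_0w+\lambda^{1-m}T_1w_t,\qquad \|T_0\|\le C\lambda,\quad\|T_1\|\le C,
$$

with $C$ independent of $R$ and $\lambda_0$. Solve it by Picard iteration in $x$. The $j$th term is an integral, over a simplex of volume at most $R^j/j!$, of a product of $j$ operators applied to the data. Use Cauchy's inequality for each factor, shrinking the $t$-disc by $\delta/j$ each time. For $|t-t_0|<\delta$, this bounds the term by

$$
C_0\frac{R^j}{j!}\Big(C\lambda+\frac{C\lambda^{1-m}j}{\delta}\Big)^j
\le C_0\frac{(2C\lambda R)^j}{j!}+C_0\Big(\frac{2eC\lambda_0^{1-m}}{\delta}\Big)^j,
$$

where $C_0$ bounds the data. Fix $\lambda_0$ so that the last ratio is at most $1/2$. The series then converges, and it extends $u$ by uniqueness for the holomorphic Cauchy problem. Thus

$$
|u|\le C_0\big(2+e^{2C\lambda_0R^\sigma}\big)\qquad\text{for } |x-x_0|\le R,\ |t-t_0|<\delta.
$$

The same argument applies to $v$.

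*Step 2: a differential identity.* Solve $\dot L=\ell L$ and $\dot d=b+\ell d$ with $L(t_0)=1$. In the coordinates $(y,t)$ we have $X=\partial_t$, so $uv=e^{\int\eta\,dt}\rho(y)$ with $\rho$ entire.

Suppose $\rho\not\equiv0$. The zeros of $u(\cdot,t)$ lie in the fixed discrete set $\{\rho=0\}$. By the argument principle, their multiplicities do not depend on $t$. Hadamard's factorization theorem shows that $u(y,t)/u(y,t_0)$ is the exponential of a polynomial in $y$ of degree at most $N$. Hence $\partial_y^N(u_y/u)$ is independent of $t$, that is, $\partial_y^{N+1}(u_t/u)=0$. Therefore the differential polynomial

$$
G=v\,u^{N+2}\,\partial_x^{N+1}(Xu/u)
$$

vanishes. It also vanishes if $\rho\equiv0$, since then $u\equiv0$ or $v\equiv0$.

*Step 3: passage to smooth solutions.* We use Ritt's theorem of zeros [11, p. 176] in the following form:

> If a differential polynomial $G$ over $\mathbb C$ vanishes on all local holomorphic solutions of a finite system of algebraic partial differential equations, then some power of $G$ belongs to the differential ideal generated by the system.

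This is [12, Corollary 1], applied to the differential algebra of the system with $G$ inverted. The explicit $x$ in (5) is treated as a further unknown $\xi$ with $\xi_x=1$ and $\xi_t=0$.

Membership in the ideal is a polynomial identity among finitely many derivatives, so it remains valid when smooth functions are substituted. Hence $G=0$ for our original solution. On each component of $\{F>0\}$ we obtain $iXu=Eu$ with $\deg E\le N$. Substitution into (1) gives (3), and (2) gives $\operatorname{Im}E=\dot A/A$.

*Step 4: zeros of the profile.* Take a maximal interval on which $iXu=Eu$ holds with the polynomial from one component. Suppose it has an endpoint $y_1\in Y$. Since (3) is a linear ODE with constant leading coefficient, $u(\cdot,t)$ is not flat at $y_1$. So $F>0$ just beyond $y_1$, and there $iXu=\tilde Eu$ for a polynomial $\tilde E$. The function $(E-\tilde E)u$ has zero Taylor series at $y_1$. This forces $E=\tilde E$ and contradicts maximality.

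Finally, solutions of (3) are entire in $x$, and integrating $iXu=Eu$ at fixed $y$ gives (4). ∎

### 2.2. Nonexistence of Accelerating Nonspreading Solutions

**Theorem 1.** *Let $V=0$ and $m\ge3$. Every nonspreading solution has $\ddot d\equiv0$ and is of the form*

$$
u=e^{-i\omega t}f(x-ct),\qquad \big(P(D)-cD-\omega\big)f=0,\qquad c,\omega\in\mathbb R. \tag{6}
$$

*Conversely, every function (6) is a solution with rigidly translated intensity.*

*Proof.* We begin with a general shape-preserving solution, since the calculation is needed again below. By Proposition 1, $E=\mu(t)x+\nu(t)$ with $\mu$ real and $\operatorname{Im}\nu=\dot A/A$. Equation (3) becomes

$$
\big[g(D)-x\,h(D)\big]u=0,\qquad g(k)=P(k)-bk-\nu,\quad h(k)=\ell k+\mu. \tag{7}
$$

Apply $\partial_t+iP(D)$ and use $[P(D),x]=-iP'(D)$. This gives

$$
\big[\dot g(D)-x\,\dot h(D)-P'(D)h(D)\big]u=0. \tag{8}
$$

Now apply $\dot h(D)$ to (7) and $h(D)$ to (8), and subtract. The terms containing $x$ cancel, leaving

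$$
Q(D)u=0,\qquad Q=\dot h\,g-h\,\dot g+P'h^2+i(\dot\ell h-\ell\dot h). \tag{9}
$$

Suppose that the polynomial $Q$ is nonzero at some time. Then $u$ is a finite sum of terms $q_\kappa(x)e^{i\kappa x}$, with polynomials $q_\kappa$ and distinct $\kappa\in\mathbb C$. Each term satisfies (7) separately. Comparing the highest power of $x$ shows that

$$
h(\kappa)=0\quad\text{whenever }q_\kappa\ne0. \tag{10}
$$

Now let $\ell\equiv0$. If $\mu(t)\neq0$, then

$$
Q=\dot\mu\,g+\mu(\dot bk+\dot\nu)+\mu^2P'.
$$

This has degree $m$ when $\dot\mu\ne0$, and degree $m-1\ge2$ otherwise. Hence (10) applies and forces $u(\cdot,t)=0$, which is impossible. Therefore $\mu\equiv0$, and (8) reduces to

$$
(\dot bD+\dot\nu)u=0. \tag{11}
$$

For a nonspreading solution, $\nu$ is real. If $\dot b\ne0$ at some time, (11) makes $u$ a plane wave and $F$ constant. Thus $b=c$ and $\nu=\omega$ are constants, and $iXu=\omega u$ gives (6). The converse follows by substitution. ∎

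For $m=2$, the term $\mu^2P'$ is linear in $k$ and can cancel against $\mu(\dot bk+\dot\nu)$. This happens for constant $\mu$ and constant acceleration $\dot b=-2a_2\mu$, which is the Berry–Balazs case.

No nonzero solution (6) lies in $L^2(\mathbb R)$. For $P=k^m$ with $m$ even, the polynomial $k^m-ck-\omega$ has at most two real roots. The only nonspreading solutions bounded on $\mathbb R$ are then superpositions of two plane waves.

**Remark.** For even $m$, nonexistence also holds for classical solutions. Assume only that $d\in C^1$ and that $u_t$ and $\partial_x^ju$, $j\le m$, are continuous. Where $F>0$, write $u=F(y)e^{i\phi(y,t)}$. The imaginary and real parts of (1) take the form

$$
\partial_y^m\phi=G_1,\qquad \partial_y^m\log F=\pm\phi_t/a_m+G_2,
$$

where $G_1,G_2$ are polynomials in $\dot d$ and in $y$-derivatives of $\phi$ and $\log F$ of order below $m$. The first equation, and the second integrated in $t$, gain one continuous $y$-derivative at each iteration. Equation (1) then supplies all time derivatives. The implicit function theorem, at a point where $F'\neq0$, makes $d$ smooth. So Theorem 1 applies near that point.

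### 2.3. Packets of Variable Width and Amplitude

When $L$ varies, the trajectory depends on which point of the profile is tracked: shifting the profile replaces $d$ by $d+y_*L$. A packet has an intrinsic acceleration only if none of these trajectories is affine. We exclude exponential profiles, for which a translation is just a change of amplitude.

**Theorem 2.** *Let $V=0$, and let $u$ be shape-preserving with $F$ not of the form $Ce^{\alpha y}$. Then one of the following holds.*

1. *$L$ is constant and $d$ is affine.*
2. *$u=e^{i\kappa x}q(x,t)$, with $\kappa$ a real constant and $q$ a polynomial in $x$.*
3. *$L=C|t-t_*|^{1/m}$, and either $m=3$ or $P(k)-a_m(k-\kappa)^m$ is affine for some real $\kappa$.*

*If $m\ge4$, then $d+y_*L$ is affine for some $y_*\in\mathbb R$.*

*Proof.* If $\ell\equiv0$, then (11) holds. As $F$ is not exponential, $\dot b=0$, which is case 1.

Suppose next that $\ell\neq0$ and $Q\not\equiv0$ at some time. By (10), $u$ is then a polynomial times $e^{i\kappa x}$ with $\kappa=-\mu/\ell$ real. By (4) with $N=1$, the form $u=e^{i\kappa(t)x}q(x,t)$ persists throughout $I$. Here $q$ has fixed positive degree, and its zeros are $d+Ly_j$ with fixed $y_j\in\mathbb C$.

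The highest power of $x$ in (1) gives $\dot\kappa=0$, so $iq_t=P(\kappa+D)q$. The two leading coefficients of this equation show that the mean of the zeros moves with velocity $P'(\kappa)$. This is case 2, with $y_*$ the mean of the numbers $\operatorname{Re}y_j$.

It remains to treat the case where $\ell\not\equiv0$ and $Q\equiv0$ whenever $\ell\neq0$. At such times, put

$$
\kappa=-\mu/\ell,\qquad z=k-\kappa,\qquad c_j=P^{(j)}(\kappa)/j!.
$$

Then $h=\ell z$ and $\dot h=\dot\ell z-\ell\dot\kappa$. The coefficient of $z^{j+1}$ in (9) gives

$$
(\dot\ell+j\ell^2)c_j=\ell\dot\kappa\,c_{j+1},\qquad 2\le j\le m .
$$

For $j=m$ this says $\dot\ell=-m\ell^2$. Hence $\ell=1/(m(t-t_*))$, which cannot reach zero in finite time. This formula therefore holds on all of $I$, and $L=C|t-t_*|^{1/m}$.

The other equations become $(m-j)c_j=wc_{j+1}$, where $w=-\dot\kappa/\ell$. If $m\ge4$, they give

$$
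c_{m-1}=a_mw,\qquad c_{m-2}=a_mw^2/2.
$$

But $\dot c_j=(j+1)c_{j+1}\dot\kappa$, so $\dot w=m\dot\kappa$ and $w\dot w=(m-1)w\dot\kappa$. Thus $w\dot\kappa=0$, which means $\dot\kappa=0$. It follows that $c_2=\dots=c_{m-1}=0$, which is case 3.

Finally, for $m\ge4$ the coefficient of $z^2$ in (9) gives

$$
\dot\ell(c_1-b)+\ell\dot b+\ell^2c_1=0.
$$

Hence $\xi=(c_1-b)/\ell$ satisfies $\dot\xi=c_1=b+\ell\xi$. So $\xi$ is affine and equals $d+y_*L$ for a constant $y_*$. ∎

The cubic exception does occur. For $P=k^3$ and $t>0$, the solution $\int e^{i(kx+\sqrt3k^2-tk^3)}dk$ has modulus

$$
2\pi(3t)^{-1/3}\Big|\operatorname{Ai}\Big(-\frac{x+1/t}{(3t)^{1/3}}\Big)\Big|,
$$

and no trajectory $-1/t+y_*(3t)^{1/3}$ is affine. This is a form of the known Airy pulse under third-order dispersion [13,14]. Theorem 2 shows that it has no counterpart at any higher order.

## 3. External Potentials

We will use the current

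$$
J=\sum_{j=1}^m a_j\sum_{l=0}^{j-1}\overline{D^lu}\;D^{j-1-l}u .
$$

It is real, and telescoping gives $J_x=-2\operatorname{Im}(\bar uP(D)u)$. For real $V$, equation (1) therefore implies

$$
\partial_t|u|^2+J_x=0. \tag{12}
$$

### 3.1. Polynomial Potentials

Square brackets $P[\cdot,\cdot]$ and $P[\cdot,\cdot,\cdot]$ denote divided differences, with the usual convention at repeated nodes.

**Theorem 3.** *Let $m\ge3$ and let $V$ be as in Proposition 1. Suppose that $u$ is nonspreading and $\ddot d\neq0$ on $I$. Then there are real functions $\beta,\gamma$ with $\dot\beta\neq0$, and a real quadratic polynomial $\chi$ with roots $\kappa_1,\kappa_2$, such that*

$$
V=V_0(t)-\dot\beta(t)x,\qquad u=e^{i(\beta(t)x+\gamma(t))}f(x-d(t)),
$$

$$
\chi(D)f=0,\qquad \dot d=P[\kappa_1+\beta,\kappa_2+\beta]. \tag{13}
$$

*Conversely, for any $V_0$, $\beta$, $\chi$ and $f\in\ker\chi(D)$, these formulas give a solution for a suitable real $\gamma$.*

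The proof uses the formal theory of linear ODEs at infinity. Let $\mathbb K$ be the field of formal Puiseux series in descending powers of $y$, and let $\deg$ denote the leading exponent. For $M\in\mathbb C(y)[D]$ of positive order, let $S$ be the set of $k\in\mathbb K$ such that $D-k$ is a right factor of $M$. The Hukuhara–Turrittin theorem [15, Chapters 3 and 5] gives two facts.

**(a)** $S$ is nonempty.

**(b)** If $\deg k\le-1$ for all $k\in S$, then infinity is at worst a regular singular point of $M$. Its solutions then grow at most polynomially in sectors.

Indeed, each exponential part of $M$ occurs in a formal solution without logarithms, and $-i$ times the logarithmic derivative of that solution lies in $S$.

*Proof of Theorem 3.* Here $b=\dot d$. Fix $t_0$, and normalize (4) so that $\theta(\cdot,t_0)=0$. The functions $p=\theta_y$ and $U=V+\theta_t$, with $\theta_t$ taken at fixed $y$, are real polynomials in $y$. Equation (3) reads

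$$
\big[P(D+p)-b(D+p)+U\big]f=0. \tag{14}
$$

Let $M\in\mathbb C(y)[D]$ be the monic operator of least order annihilating $f$. It does not depend on $t$, and by Euclidean division it is a right factor of every operator in (14).

Write $\mathcal P_\pm(K)$ for the operator $P(K\pm D)$ applied to the constant $1$. Then, for all $k\in S$ and $t\in I$,

$$
\mathcal P_+(k+p)-b(k+p)+U=0. \tag{15}
$$

For $k_1,k_2\in S$, set $K=k_1+p$ and $\tilde K=\bar k_2+p$, where the bar conjugates coefficients. Subtracting the conjugate of (15) for $k_2$ from (15) for $k_1$ eliminates the potential:

$$
\mathcal P_+(K)-\mathcal P_-(\tilde K)=b\,(k_1-\bar k_2). \tag{16}
$$

*Step 1: if $s=\max(\deg k_1,\deg k_2)>0$, then $\deg(k_1-\bar k_2)\le-1$.* Suppose not, and work at $t=t_0$. Let $K_0,\tilde K_0$ be the coefficients of $y^s$ in $K,\tilde K$. They are not both zero.

Every monomial of $\mathcal P_+(K)-P(K)$ has at most $m-1$ factors and contains a derivative. Its degree is therefore at most $(m-1)s-1$, and the same holds for $\mathcal P_-(\tilde K)-P(\tilde K)$. On the other hand,

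$$
P(K)-P(\tilde K)=(k_1-\bar k_2)\Big(a_m\sum_{j=0}^{m-1}K_0^j\tilde K_0^{m-1-j}\;y^{(m-1)s}+\text{lower terms}\Big).
$$

If the sum were nonzero, this would have higher degree than every other term of (16). So the sum vanishes, which means $K_0\ne\tilde K_0$ and $K_0^m=\tilde K_0^m$. In particular, $K_0^{m-1}\neq\tilde K_0^{m-1}$ and $\deg(k_1-\bar k_2)=s$.

Now differentiate (16) in $t$, coefficient by coefficient, at $t_0$. The right side has degree $s$, because $\dot b\neq0$. If $p_t=0$, the left side is zero. Otherwise its leading term is that of

$$
ma_m\big(K_0^{m-1}-\tilde K_0^{m-1}\big)y^{(m-1)s}\,p_t,
$$

since the monomials containing $y$-derivatives contribute degree at most $\deg p_t+(m-2)s-1$. As $p_t$ is a polynomial, the left side then has degree at least $(m-1)s>s$. Both alternatives are impossible.

*Step 2: every $k\in S$ has $\deg k\le0$.* Suppose that some $k_1\in S$ has degree $s>0$. Apply Step 1 to $(k_1,k_1)$ and to every pair $(k_1,k_2)$. It shows that all elements of $S$ share the same part $k_0$ with exponents above $-1$, and that $k_0$ has real coefficients. Since $S$ is invariant under the automorphism $y^\alpha\mapsto e^{2\pi i\alpha}y^\alpha$, the series $k_0$ is a polynomial of degree $s$.

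The entire function $f_0=fe^{-i\int k_0\,dy}$ is annihilated by the operator obtained from $M$ by replacing $D$ with $D+k_0$. Fact (b) applies to this operator, so $f_0$ is a polynomial by Liouville's theorem.

At time $t_0$, the current $J$ is therefore a polynomial with the same leading term as $ma_mk_0^{m-1}|f_0|^2$. But (12) says that $J-b|f_0|^2$ is independent of $y$. The degrees are incompatible.

*Step 3: only two modes remain.* Changing the base time from $t_0$ to $t$ replaces $S$ by $S+p(\cdot,t)$. By (a) and Step 2, $p=\beta(t)$ is independent of $y$. By (15), so is $U$. Hence $V_x=-\dot\beta$.

Let $\chi$ be the monic real polynomial of least degree with $\chi(D)f=0$. By (14), it divides

$$
P(k+\beta)-b(k+\beta)+U
$$

for every $t$. Its degree is at least two, since $|f|$ is nonconstant. Taking the divided difference at two of its roots gives $b=P[\kappa_1+\beta,\kappa_2+\beta]$. In particular, $\dot\beta\ne0$.

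A third root, counted with multiplicity, would give

$$
P[\kappa_1+\beta,\kappa_2+\beta,\kappa_3+\beta]=0
$$

on an interval of values of $\beta$. This is impossible, because the left side is a polynomial in $\beta$ with leading term $\binom m2a_m\beta^{m-2}$. So $\deg\chi=2$.

Conversely, the remainder of $P(k+\beta)$ on division by $\chi$ is a real polynomial $b(t)k+\omega(t)$. Taking $\dot d=b$ and $\dot\gamma=-\omega-V_0$ gives a solution. ∎

For example, $P=k^4$, $\chi=k^2-1$ and $\beta=t$ give

$$
u=e^{i(tx-t-2t^3-t^5/5)}\cos(x-2t^2-t^4),\qquad iu_t=u_{xxxx}-xu. \tag{17}
$$

This bounded solution accelerates rigidly in a static potential, so the statement of [9] about local potentials needs correction.

None of the packets (13) has finite energy. Thus, for $m\ge3$, no polynomial potential supports rigidly oscillating packets like the coherent states of the harmonic oscillator.

### 3.2. Finite Energy Packets in Smooth Potentials

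If the potential need not be polynomial, localized packets can follow prescribed paths.

**Theorem 4.** *Let $P$ be convex of even degree $m\ge4$, and let $B$ be a compact interval on which $P''>0$. For all sufficiently small $\varepsilon>0$ and every smooth $d$ with $\dot d(t)\in P'(B)$ on $I$, there are a smooth real potential $V$ and a smooth solution of (1) on $\mathbb R\times I$ such that*

$$
|u|=\operatorname{sech}\big(\varepsilon(x-d(t))\big),\qquad |V|\le C\big(1+|\ddot d(t)|\,|x-d(t)|\big).
$$

*Proof.* Let $F=\operatorname{sech}(\varepsilon y)$ and $u=F(y)e^{i\phi(y,t)}$, with $y=x-d(t)$. Define

$$
V=\frac{iu_t-P(D)u}{u}.
$$

This is real exactly when (12) holds, so it suffices to arrange that $J=\dot d\,F^2$.

The ratio $J/F^2=\mathcal J(r,p)$ is a polynomial in $r=F'/F$, $p=\phi_y$ and their derivatives up to order $m-2$. For instance, when $P=k^4$,

$$
\mathcal J=4p^3-2p''-4rp'-(8r'+4r^2)p .
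$$

Let $C_b^j$ denote the real functions with bounded continuous derivatives up to order $j$. Then $\mathcal J$ is a smooth map $C_b^{m-2}\times C_b^{m-2}\to C_b^0$, and $\mathcal J(0,\beta)=P'(\beta)$ for constant $\beta$.

Insert $u=e^{i\beta y}(1+i\zeta)$, with $\zeta$ small and real, into $J_y=-2\operatorname{Im}(\bar uP(D)u)$. To first order, this shows that the derivative of $\mathcal J$ with respect to $p$ at $(0,\beta)$ is $\Lambda_\beta(D)$, where

$$
\Lambda_\beta(\xi)=\frac{P(\beta+\xi)+P(\beta-\xi)-2P(\beta)}{\xi^2}.
$$

For $\beta$ near $B$, convexity and $P''(\beta)>0$ make this even polynomial of degree $m-2$ positive on $\mathbb R$. It therefore has an exponentially decaying Green's function, and $\Lambda_\beta(D):C_b^{m-2}\to C_b^0$ is invertible.

Now $r=-\varepsilon\tanh(\varepsilon y)$ has norm $O(\varepsilon)$. The implicit function theorem, applied uniformly for $\beta$ in a compact neighbourhood of $B$, gives a solution $p_\beta$ of

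$$
\mathcal J(r,p_\beta)=P'(\beta)
$$

that depends smoothly on $\beta$. The highest derivative $p^{(m-2)}$ enters this equation linearly, with constant coefficient $\pm2a_m$. Differentiating in $y$ therefore shows that $\beta\mapsto p_\beta$ is smooth with values in every $C_b^j$.

Define $\beta(t)\in B$ by $P'(\beta)=\dot d$, and set $\phi=\int_0^yp_{\beta(t)}$. Then $J=\dot d\,F^2$, as required. Moreover,

$$
V=-\dot\beta\int_0^y\partial_\beta p_\beta+\text{bounded terms},\qquad \dot\beta=\frac{\ddot d}{P''(\beta)},
$$

which gives the stated bound. ∎

For $P=k^4,k^6,\dots$, this covers every trajectory whose velocity stays in a compact interval not containing zero. One example, valid for all time, is $d(t)=2t+\sin t$.

## 4. Conclusion and Outlook

We have proved that the free Schrödinger equation with polynomial dispersion of degree at least three has no smooth accelerating nonspreading solution, even on a small region of space-time. From degree four on, a variable width and amplitude do not change this conclusion. Polynomial potentials add only two-mode patterns driven by a uniform force. General smooth potentials can accelerate finite-energy packets, so the nonexistence statement cannot be extended to all local potentials.

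Several questions are not settled here. Static nonpolynomial potentials and nonlinear terms such as $V=|u|^2$ fall outside Proposition 1, because the solution need not extend to an entire function of $x$. The same obstacle arises in several space dimensions. It would also be of interest to determine which nonpolynomial dispersion relations admit rigid self-acceleration.
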